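\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\CYB}{\mathrm{CYB}}
\newcommand{\cp}{\hbox{cycl.\ perm.}}
\newcommand{\half}{\tfrac12}
\newcommand{\quarter}{\tfrac14}

\begin{document}

\begin{center}
{\Large\bf On the Poisson-Lie dynamical Yang-Baxter equation
and its analytic solutions: short proofs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
We give short, self-contained proofs of the two results of Feh\'er and
Marshall on the Poisson-Lie analogue of the classical dynamical Yang-Baxter
equation (PL-CDYBE). The main one determines the solutions that are odd
holomorphic functions of $\ad_{\log\Omega}$. We obtain existence from a
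geometric series and the addition theorem for $\coth$, and uniqueness from
Euler's identity for homogeneous polynomials. No root decomposition is used
and no differential equation is solved. The argument applies to every
self-dual Lie algebra and gives uniqueness in a larger class of maps.
We also derive the equation from the Jacobi identity by means of three
commuting group actions.
\end{abstract}

\section{Introduction}

The classical dynamical Yang-Baxter equation (CDYBE) \cite{Felder} was
interpreted by Etingof and Varchenko \cite{EV} as the Jacobi identity of a
Poisson bracket (PB) on a groupoid. When the dynamical variable runs over a
self-dual Lie algebra $\G$, it has a canonical solution \cite{EV,AM,BFP}.
Feh\'er and Marshall \cite{FM} introduced a Poisson-Lie (PL) version, with
the variable in a corresponding group $G$, which was later generalized in
\cite{EEM}. They showed that this PL-CDYBE is again a Jacobi identity, and
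that a family of $r$-matrices found by Balog, Feh\'er and Palla \cite{BFP}
exhausts its solutions within a natural analytic ansatz.

The latter result is proved in \cite{FM} for complex simple $\G$. One passes
to regular semisimple elements, computes derivatives on a root basis, sorts
the triples of basis vectors into cases, solves a Riccati equation and checks
a functional equation. For general $\G$ the reader is referred to \cite{BFP}
and to the method of \cite{FP}, which treats the canonical solution by Jordan
decomposition and residue calculus. Other proofs for the canonical solution
use reduction to $gl_n$ \cite{ES} or Clifford algebras \cite{AM2}.

The idea of the present note is to differentiate powers of $\Ad_\Omega$
inside the invariant three-form of $\G$. This produces a geometric series,
whose sum contains exactly the factor needed to complete the square in the
PL-CDYBE. The equation then becomes the difference of two copies of the
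addition theorem for $\coth$.

Several ingredients come from earlier work. Commuting variables that stand for
$\ad_\omega$ acting on different arguments, and the resulting divided
differences, were used by Petracci \cite{Pet}, whose study of the ordinary
CDYBE is mentioned in \cite{AM2}. The same divided differences occur in
\cite{FP}. The scalar identity at which we arrive is the functional equation
of \cite{FM}, where the shifted function $\chi$ below also appears.
Our uniqueness argument adapts the lowest-order argument of
\cite[Section 3]{ES}; the normalization it uses has a counterpart in
\cite{Pujol}. In Section 2 we write the bracket in the manner of Fock and
Rosly \cite{FR} and split off its constant $r$-matrix as in quasi-Poisson
geometry \cite{AKM,Mou}.

Section 2 derives the equation (Proposition 1), and Section 3 contains the
main result on its solutions (Proposition 2). The two proofs are independent
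of each other and use no result of \cite{FM}. Section 4 compares them with
the original ones.

\section{The PL-CDYBE as a Jacobi identity}

Let $\G$ be a finite-dimensional real or complex Lie algebra with an invariant
nondegenerate symmetric form $\langle\ ,\ \rangle$, and let $G$ be a
connected group with Lie algebra $\G$. With dual bases $T_a$, $T^a$ and
summation over repeated basis indices, put
\[
C=T_a\otimes T^a,\qquad f=[T_a,T_b]\otimes T^a\otimes T^b,\qquad
\CYB(c)=[c_{12},c_{13}]+\cp
\]
The tensors $C$ and $f$ are invariant, and $f$ is totally antisymmetric.
The vector fields $\lambda_X$ and $\rho_X$ on $G$ generate left and right
multiplication by $e^{tX}$. We set $\D^+_X=\lambda_X+\rho_X$ and abbreviate
the subscript $T_a$ to $a$.

\subsection{Recall of the bracket}

Fix $r\in\G\wedge\G$ with $\CYB(r)=-\quarter f$ and put $r^\pm=r\pm\half C$.
Let $\check G\subset G$ be open and stable under conjugation, and let
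$R:\check G\to\G\wedge\G$ be smooth or holomorphic. We call $R$ equivariant if
$R(q\Omega q^{-1})=(\Ad_q\otimes\Ad_q)R(\Omega)$ for all $q\in G$.
In the usual tensorial notation, the bracket of \cite{FM} on
$\check P=\check G\times G\times\check G=\{(\Omega^L,g,\Omega^R)\}$ is
\begin{equation}\label{PB}
\begin{aligned}
\{g_1,g_2\}&=(r+R(\Omega^L))\,g_1g_2-g_1g_2\,(r+R(\Omega^R)),\\
\{\Omega^L_1,g_2\}&=(r^+\Omega^L_1-\Omega^L_1r^-)\,g_2,\qquad
\{\Omega^L_1,\Omega^L_2\}=B(\Omega^L),\\
\{\Omega^R_1,g_2\}&=g_2\,(r^+\Omega^R_1-\Omega^R_1r^-),\qquad
\{\Omega^R_1,\Omega^R_2\}=-B(\Omega^R),\\
\{\Omega^R_1,\Omega^L_2\}&=0,
\end{aligned}
\end{equation}
where $B(\Omega)=r\Omega_1\Omega_2+\Omega_1\Omega_2r
-\Omega_1r^-\Omega_2-\Omega_2r^+\Omega_1$ is the Semenov-Tian-Shansky
bracket \cite{STS}.

\subsection{Derivation from three commuting actions}

Regard a bivector $\pi$ as a bracket of functions, and define
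$J(\pi)(u,v,w)=\pi(\pi(u,v),w)+\cp$ Its polarization is given by
$J(\pi+\pi')=J(\pi)+J(\pi,\pi')+J(\pi')$.
Suppose that $\pi=c^{\alpha\beta}V_\alpha\otimes V_\beta$, with vector fields
$V_\alpha$ and antisymmetric coefficients satisfying
$\pi'(c^{\alpha\beta},\cdot)=0$. Then
\begin{equation}\label{Leib}
J(\pi,\pi')=c^{\alpha\beta}(\Lie_{V_\alpha}\pi')\otimes V_\beta+\cp
\end{equation}
This is the Leibniz rule: the terms of the form $\pi'(V_\alpha u,v)$ cancel in
pairs by the antisymmetry of $c$. If the $V_\alpha$ generate a left action and
annihilate $c$, then (\ref{Leib}) with $\pi'=\pi$ shows that $J(\pi)$ is the
image of $\CYB(c)$ under the action.

\bigskip\noindent
{\bf Proposition 1.}
{\em For equivariant $R$, the bracket (\ref{PB}) is a PB if and only if
\begin{equation}\label{PL}
\E:=[R_{12},R_{13}]+\half T^a_3\,\D^+_aR_{12}+\cp=\I
\quad\hbox{on }\check G
\end{equation}
for some $G$-invariant constant $\I\in\G\wedge\G\wedge\G$.}

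\bigskip\noindent
{\em Proof.}
Three commuting left actions are generated by $U^1_a=\lambda_a$ on $\Omega^L$,
$U^2_a=\lambda_a$ on $g$, and $U^3_a=-\rho_a$ on $\Omega^L$. For a tensor $c$
over $\G$, write $c^{ij}$ or $c^{ijk}$ for its image under $U^i\otimes U^j$ or
$U^i\otimes U^j\otimes U^k$. Invariance gives $C^{11}=C^{33}$ and
$f^{111}=-f^{333}$. With $\epsilon_{ij}=\mathrm{sgn}(j-i)$, let
\[
\pi^L=\hat r+\sigma+Q,\qquad
\hat r=\sum_{i,j}r^{ij},\quad
\sigma=\half\sum_{i,j}\epsilon_{ij}C^{ij},\quad
Q=R(\Omega^L)^{22}.
\]
Then (\ref{PB}) is the bivector $\pi^L-\pi^R$, where $\pi^R$ is the image of
$\pi^L$ under $(\Omega^L,g,\Omega^R)\mapsto(\Omega^R,g^{-1},\Omega^L)$.
Since $\pi^R$ is preserved by all $U^i_a$ and annihilates functions of
$\Omega^L$, (\ref{Leib}) gives $J(\pi^L,\pi^R)=0$. It remains to find
$J(\pi^L)$.

The diagonal fields $U^1_a+U^2_a+U^3_a$, from which $\hat r$ is built,
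preserve $\sigma$ and, by equivariance, $Q$. Hence $J(\hat r,\sigma+Q)=0$.
Next, $J(Q)=\CYB(R)^{222}$ and
\[
J(\hat r)+J(\sigma)=\quarter\sum_{i,j,k}
(-1+\epsilon_{ij}\epsilon_{ik}+\epsilon_{jk}\epsilon_{ji}
+\epsilon_{ki}\epsilon_{kj})f^{ijk}=-\quarter f^{222},
\]
because the coefficient in parentheses vanishes unless $i=j=k$.
Finally, put $Q^i_a=\Lie_{U^i_a}Q$. Using $Q^1_a+Q^2_a+Q^3_a=0$ in
(\ref{Leib}), we get
\[
2J(\sigma,Q)=Q^1_a\otimes U^{1a}+(Q^1_a-Q^3_a)\otimes U^{2a}
-Q^3_a\otimes U^{3a}+\cp
\]
Here $Q^1_a=(\lambda_aR)^{22}$ and $Q^3_a=-(\rho_aR)^{22}$. The first and third
terms cancel since $C^{11}=C^{33}$, and the second is
$(\D^+_aR\otimes T^a)^{222}$.

Thus $J(\pi^L)=(\E(\Omega^L)-\quarter f)^{222}$. Inversion of $g$ turns
$\lambda_a$ into $-\rho_a$, so $J(\pi^L)+J(\pi^R)$ vanishes precisely when
$\E(\Omega^L)=\Ad_g^{\otimes3}\E(\Omega^R)$ throughout $\check P$.
This says that $\E$ is constant (take $g=e$) and invariant. {\em Q.E.D.}

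\section{The analytic solutions of the PL-CDYBE}

Identify $V\otimes W\in\G\otimes\G$ with the operator
$Y\mapsto V\langle W,Y\rangle$, and put
$\phi(X,Y,Z)=\langle[X,Y],Z\rangle$. Pairing (\ref{PL}) for $\I=\mu f$ with
$X\otimes Y\otimes Z$ gives the equivalent equation
\begin{equation}\label{op}
\langle[RX,RY],Z\rangle-\langle(\half\D^+_XR)Y,Z\rangle+\cp
=\mu\,\phi(X,Y,Z).
\end{equation}
Let $\check G=\exp(\check\G)$, where $\check\G$ is an open neighbourhood of $0$
on which $\exp$ is a diffeomorphism. The ansatz of \cite{FM} is
\begin{equation}\label{ansatz}
R(e^\omega)=F(\ad_\omega),
\end{equation}
with $F$ odd and holomorphic near $0$. Such an $R$ is antisymmetric and
equivariant. Evaluating (\ref{PL}) at $e$ gives $\I=-3F'(0)f$, so the choice
$\I=\mu f$ is no restriction. We write $\mu=\quarter-\nu^2$ and define
\[
\theta(t)=\half\coth(\half t),\qquad
\chi(t)=\nu\coth(\nu t),\qquad F_\nu=\chi-\theta,
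\]
with $\chi(t)=1/t$ if $\nu=0$. For real $\G$, the constant $\mu$ and the Taylor
coefficients of $F$ are taken to be real.

\bigskip\noindent
{\bf Proposition 2.}
{\em Let $\G$ be any self-dual Lie algebra.
\begin{enumerate}
\item[(a)] The map $R_\nu(e^\omega)=F_\nu(\ad_\omega)$ solves (\ref{op})
wherever it is defined on $\check G$.
\item[(b)] Every analytic $\G\wedge\G$-valued solution of (\ref{op}) near $e$
that satisfies $R(e^\omega)\omega=0$ coincides with $R_\nu$ near $e$.
\item[(c)] If $\G$ is not nilpotent, in particular if it is simple, then
(\ref{ansatz}) solves (\ref{op}) if and only if $F=F_\nu$.
\end{enumerate}}

\noindent
{\em Proof.}
(a) We may complexify $\G$. Fix a small $\omega$, and let $x,y,z$ be the
commuting operators on trilinear forms that insert $\ad_\omega$ into the first,
second and third argument. Functions holomorphic near $0\in\mathbb{C}^3$ act
through their Taylor series. For example, for $R$ in (\ref{ansatz}) the form
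$\langle[RX,RY],Z\rangle$ is $F(x)F(y)\phi$. The invariance of $\phi$ reads
$(x+y+z)\phi=0$, so the action of a function on $\phi$ depends only on its
restriction to the plane $x+y+z=0$.

We claim that for any $F$ holomorphic near $0$, odd or not,
\begin{equation}\label{key}
\langle(\half\D^+_XR)Y,Z\rangle=\theta(y+z)\bigl(F(y)-F(-z)\bigr)\phi .
\end{equation}
The pole of $\theta$ is cancelled by the second factor.
First take $F(t)=e^{nt}$ with an integer $n\ge0$, so that $R=M^n$ with
$M=\Ad_{e^\omega}$. We have $\half\D^+_XM=\half(\ad_XM+M\ad_X)$. An $M$ to the
right of $\ad_X$ acts on $Y$ and contributes $e^y$. An $M$ to the left passes
to $Z$ as $M^{-1}$ and contributes $e^{-z}$. By the product rule, the left side
of (\ref{key}) is
\[
\frac{e^y+e^{-z}}{2}\sum_{k=0}^{n-1}e^{ky}e^{-(n-1-k)z}\,\phi
=\theta(y+z)\,(e^{ny}-e^{-nz})\,\phi ,
\]
as claimed. Any $F$ is a uniformly convergent power series in $e^t-1$ on a
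small disc. Both sides of (\ref{key}) are linear in $F$ and, by Cauchy's
estimates, continuous under this limit for small $\omega$. This proves
(\ref{key}).

Now take $F=F_\nu$. Since $\phi$ is cyclically symmetric, and $F$ and $\theta$
are odd, the left side of (\ref{op}) is $\Sigma\phi$, where on the plane
$x+y+z=0$
\begin{align*}
\Sigma&=F(x)F(y)+\theta(x)\bigl(F(y)+F(z)\bigr)+\cp\\
&=\chi(x)\chi(y)-\theta(x)\theta(y)+\cp
\end{align*}
The addition theorem states that $\coth x\coth y+\cp=-1$ on this plane.
Therefore $\Sigma=-\nu^2+\quarter=\mu$, the case $\nu=0$ following by
continuity. This proves (\ref{op}) for small $\omega$.

In the variable $\omega$, both sides of (\ref{op}) are holomorphic on the set
where $\exp$ is locally invertible and $F_\nu(\ad_\omega)$ is defined. This is
the set where no eigenvalue of $\ad_\omega$ is a nonzero multiple of $2\pi i$
or a pole of $F_\nu$. It is connected, since it omits only a discrete subset
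of each complex line through $0$. Hence (\ref{op}) holds on all of it.

\medskip
(b) Note that $R_\nu(e^\omega)\omega=F_\nu(0)\omega=0$. Suppose that the Taylor
series of $(R-R_\nu)(e^\omega)$ has a lowest nonzero homogeneous term
$S(\omega)$, of degree $n$. Subtract the equations (\ref{op}) for $R$ and
$R_\nu$. The quadratic terms differ by $O(|\omega|^n)$, and $\half\D^+_X$
agrees with the constant vector field $\partial_X$ at $\omega=0$. The terms of
degree $n-1$ therefore give
\[
\langle(\partial_XS)Y,Z\rangle+\langle(\partial_YS)Z,X\rangle
+\langle(\partial_ZS)X,Y\rangle=0 .
\]
Put $X=\omega$. The first term is $n\langle SY,Z\rangle$ by Euler's identity.
Differentiating $S(\omega)\omega=0$ gives $(\partial_YS)\omega=-SY$, so by
antisymmetry each of the other two terms is $\langle SY,Z\rangle$.
Thus $(n+2)S=0$, a contradiction.

\medskip
(c) Sufficiency is (a). Conversely, $F(\ad_\omega)\omega=F(0)\omega=0$, so (b)
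gives $F(\ad_\omega)=F_\nu(\ad_\omega)$ for small $\omega$. By Engel's theorem
some $\ad_\omega$ has an eigenvalue $\kappa\neq0$. Then
$F(t\kappa)=F_\nu(t\kappa)$ for small real $t$, whence $F=F_\nu$.
{\em Q.E.D.}

\medskip\noindent
{\em Remark 1.}
Part (c) for complex simple $\G$ is Proposition 2 of \cite{FM}. Its extension
to all self-dual Lie algebras is stated in Remark 4 of that paper. For
nilpotent $\G$ the extension must be read as uniqueness of $R$, which is
part (b). The function $F$ is then not unique, because only finitely many of
its Taylor coefficients enter (\ref{ansatz}).

\section{Discussion}

In the proof of Proposition 2, formula (\ref{key}) replaces the density
argument, the differential of the exponential map, the root-space formulae and
the case distinction of \cite{FM}. It does not require $\ad_\omega$ to be
diagonalizable, so general $\G$ needs no Jordan decomposition or other
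separate treatment. Euler's identity replaces the Riccati equation, and it
gives uniqueness without assuming the ansatz (\ref{ansatz}) or even
equivariance.

In the proof of Proposition 1, all components of the Jacobi identity are
obtained together from (\ref{Leib}), including those that do not involve $R$
and are taken as known in \cite{FM}. The absence of $r$ from the PL-CDYBE is
explained by the fact that $\hat r$ is built from symmetries of the rest of
the bracket.

\end{document}
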